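\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=100pt]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Vanishing weights and the maximum principle]{Chebyshev polynomials for a vanishing weight via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergman and Rubin proved that the Chebyshev polynomials for the weight $(z-1)^s$ on the unit circle arise by differentiation from a minimisation problem in which all zeros lie on the circle. We give a short proof of this theorem for every real $s\geq 0$. The difficult step, an Erd\H{o}s--Lax type equality for real exponents, is reduced to one application of the maximum modulus principle. A variant of the argument proves the Erd\H{o}s--Lax inequality conjectured by the same authors.
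\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk, $\T$ its boundary and $\|\cdot\|_\T$ the supremum norm on $\T$. If $w$ is continuous on $\T$ and non-zero at infinitely many points, then exactly one monic polynomial $P$ of degree $n$ minimises $\|wP\|_\T$. This is the weighted Chebyshev polynomial $T_n^w$. Its existence and uniqueness are classical, see \cite{nsz21} or \cite[Section 2.1]{rubin24}, and no other fact from approximation theory will be needed.

\subsection{Free and constrained zeros}

Fix a branch of $\log(z-1)$ in $\D$ and let $w_s(z)=(z-1)^s$ for $s\geq 0$, extended continuously to $\overline{\D}$. When $s$ is an integer, $w_sT_n^{w_s}$ is the smallest monic polynomial of its degree with an $s$-fold zero at $1$. Lachance, Saff and Varga \cite{lsv79} studied this case in answer to questions of Hal\'asz and Blatt. Their idea was to compare it with the constrained problem
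\begin{equation}
    \min\left\{\|w_sP\|_\T \,:\, P(z)=\prod_{k=1}^n(z-a_k),\ a_1,\dotsc,a_n\in\T\right\}.
    \label{eq:constrained}
\end{equation}
This minimum is attained by compactness, but the problem is not convex. The following relation between the two problems was found in \cite{lsv79} for integer $s$. For real $s$ it is the main result of Bergman and Rubin \cite[Theorem 1]{br24}.

\begin{theorem}
    \label{thm:main}
    Let $n\in\N$ and $s\geq 0$. Every minimiser $\mathring{T}_n^{w_{s+1}}$ of \eqref{eq:constrained} with parameter $s+1$ satisfies
    \begin{equation}
        \frac{d}{dz}\left\{w_{s+1}(z)\mathring{T}_n^{w_{s+1}}(z)\right\}=(s+n+1)\,w_s(z)T_n^{w_s}(z)
        \label{eq:derivative}
    \end{equation}
    and
    \begin{equation}
        \|w_{s+1}\mathring{T}_n^{w_{s+1}}\|_\T=2\|w_sT_n^{w_s}\|_\T.
        \label{eq:norms}
    \end{equation}
    In particular, \eqref{eq:constrained} has exactly one minimiser whenever its parameter is at least $1$.
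\end{theorem}

Our purpose is to give a simpler proof of this theorem.

\subsection{The role of the Erd\H{o}s--Lax equality}

Let $N\geq1$ and $c\neq0$, and consider
\begin{equation}
    f(z)=c\prod_{k=1}^N(z-a_k)^{s_k},\qquad |a_k|\geq 1,\quad s_k\geq 1,\qquad \sigma=\sum_{k=1}^Ns_k,
    \label{eq:f}
\end{equation}
with branches analytic in $\D$. The exponents are real and the $a_k$ may repeat. Both $f$ and $f'$ are continuous on $\overline{\D}$, and $f$ continues analytically across each point of $\T$ other than the $a_k$. The difficulty of Theorem \ref{thm:main} lies in the following statement, which is \cite[Theorem 4]{br24}.

\begin{theorem}
    \label{thm:equality}
    If $|a_k|=1$ for every $k$ in \eqref{eq:f}, then $\|f'\|_\T=\frac{\sigma}{2}\|f\|_\T$.
\end{theorem}

The only earlier proof known to us is the one in \cite{br24}, whose result is also used by Christiansen and Rubin \cite{cr24} to treat Jacobi weights. That proof passes to rational exponents, writes $f=P^{1/m}$ for a polynomial $P$, and computes $zf''/f'$ at a maximum point of $|f'|$ in terms of the zeros of $P$. Three cases result. One of them requires the case of equality in Bernstein's inequality for the polynomial $(f')^m$, and another refers to the classical theorem when $m=1$.

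We maximise a different function, namely
\[
    f^{\eps}\cdot\big((\sigma+\eps)f-zf'\big),\qquad \eps>0.
\]
Its logarithmic derivative at a point of maximum modulus gives the result directly. There are no cases to distinguish, real exponents are handled from the start, and no polynomial inequality is used. This is where the simplification lies. The step from Theorem \ref{thm:equality} to Theorem \ref{thm:main} is the short comparison argument of \cite{lsv79,br24}, which we give in full.

\subsection{Outline}

Section \ref{sec:equality} contains the proof of Theorem \ref{thm:equality}, and Section \ref{sec:chebyshev} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:conclusion} is not needed for either. There we apply the same idea to zeros outside the circle and prove \cite[Conjecture 2]{br24}.

\section{The Erd\H{o}s--Lax equality for real exponents}
\label{sec:equality}

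For polynomials, Theorem \ref{thm:equality} is due to P\'olya and Szeg\H{o} and was published by Lax \cite{lax44}; the lower bound is Tur\'an's \cite{turan39}. From Szeg\H{o}'s argument, which is also the model for \cite{br24}, we keep the aim of showing that $zf'/f$ is real at a suitable extremal point. Our auxiliary function is a perturbation of Laguerre's polar derivative $\sigma f-zf'$, and the observation \eqref{eq:kappa} below is the elementary part of Jack's lemma \cite{jack71}.

\begin{proof}[Proof of Theorem \ref{thm:equality}]
    Put $\T_0=\T\setminus\{a_1,\dotsc,a_N\}$ and
    \begin{equation}
        u(z)=\frac{zf'(z)}{f(z)}=\sum_{k=1}^N\frac{s_kz}{z-a_k}.
        \label{eq:u}
    \end{equation}
    On $\T_0$ each $z/(z-a_k)$ has real part $1/2$. Hence
    \begin{equation}
        \Re u(z)=\frac{\sigma}{2}\quad\text{and}\quad zu'(z)\in\R,\qquad z\in\T_0,
        \label{eq:real}
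    \end{equation}
    where the second statement follows by differentiating the first along the circle. In particular $|f'|=|u||f|\geq\frac{\sigma}{2}|f|$ on $\T_0$, so $\|f'\|_\T\geq\frac{\sigma}{2}\|f\|_\T$.

    For the opposite inequality, fix $\eps>0$ and a branch of $f^\eps$ in $\D$, and let
    \[
        v=\sigma+\eps-u,\qquad h=f^{1+\eps}v=f^{\eps}\cdot\big((\sigma+\eps)f-zf'\big).
    \]
    The function $h$ is analytic in $\D$ and continuous on $\overline{\D}$. It vanishes at every $a_k$ but not at $0$. By the maximum modulus principle, $|h|$ attains its maximum over $\overline{\D}$ at a point $z_0\in\T_0$. At this point the tangential derivative of $\log|h|$ is zero and the outward derivative is non-negative. In other words,
    \begin{equation}
        \kappa:=\frac{z_0h'(z_0)}{h(z_0)}\in[0,\infty).
        \label{eq:kappa}
    \end{equation}
    Now $zh'/h=(1+\eps)u-zu'/v$, and $u=\overline{v}-\eps$ on $\T_0$ by \eqref{eq:real}. Evaluating at $z_0$ and multiplying by $v(z_0)$, we obtain
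    \[
        \big(\kappa+\eps(1+\eps)\big)\,v(z_0)=(1+\eps)|v(z_0)|^2-z_0u'(z_0).
    \]
    The right-hand side is real and the first factor on the left is positive. Thus $v(z_0)$ is real, and so $v(z_0)=\frac{\sigma}{2}+\eps$. Since $|u|\leq|u+\eps|=|v|$ on $\T_0$, it follows that
    \[
        |f(z)|^{\eps}|f'(z)|\leq|h(z)|\leq|h(z_0)|\leq\Big(\frac{\sigma}{2}+\eps\Big)\|f\|_\T^{1+\eps},\qquad z\in\T_0.
    \]
    Letting $\eps\to0$ gives $|f'|\leq\frac{\sigma}{2}\|f\|_\T$ on $\T_0$, and by continuity on $\T$.
\end{proof}

\section{Comparing the two Chebyshev problems}
\label{sec:chebyshev}

Following Lachance, Saff and Varga, we turn a minimiser of each problem into a competitor for the other. The two facts about zeros that are verified along the way go back to Fej\'er \cite{fejer22} and to P\'olya and Szeg\H{o} \cite{ps72}, respectively.

\begin{proof}[Proof of Theorem \ref{thm:main}]
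    Write $T=T_n^{w_s}$, $\mathring{T}=\mathring{T}_n^{w_{s+1}}$ and
    \[
        T(z)=\prod_{k=1}^n(z-b_k),\qquad T^\ast(z)=\prod_{k=1}^n(1-\overline{b}_kz).
    \]
    The identity
    \begin{equation}
        |z-b|^2-|1-\overline{b}z|^2=(|z|^2-1)(1-|b|^2)
        \label{eq:blaschke}
    \end{equation}
    shows that $|T|=|T^\ast|$ on $\T$. It also shows that replacing a zero $b_k\neq0$ by $1/\overline{b}_k$ divides $\|w_sT\|_\T$ by $|b_k|$, so minimality forces $|b_k|\leq1$ for all $k$. Using \eqref{eq:blaschke} again, we find that $|zT(z)|<|T^\ast(z)|$ for $|z|<1$ and $|zT(z)|>|T^\ast(z)|$ for $|z|>1$. Choose $\zeta\in\T$ with $T(1)=\zeta T^\ast(1)$. Then
    \[
        zT(z)-\zeta T^\ast(z)=(z-1)P(z),
    \]
    where $P$ is monic of degree $n$ and has all its zeros on $\T$. Moreover, $\|w_{s+1}P\|_\T\leq2\|w_sT\|_\T$ by the triangle inequality.

    In the other direction, $f=w_{s+1}\mathring{T}$ satisfies the hypothesis of Theorem \ref{thm:equality} with $\sigma=s+n+1$. Its derivative is $f'=\sigma w_sQ$, where
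    \[
        Q(z)=\frac{(s+1)\mathring{T}(z)+(z-1)\mathring{T}'(z)}{\sigma}
    \]
    is monic of degree $n$. Theorem \ref{thm:equality} and the minimality of $T$ and $\mathring{T}$ give
    \[
        \|w_sT\|_\T\leq\|w_sQ\|_\T=\frac12\|w_{s+1}\mathring{T}\|_\T\leq\frac12\|w_{s+1}P\|_\T\leq\|w_sT\|_\T.
    \]
    All these quantities are therefore equal. This proves \eqref{eq:norms}, and the uniqueness of $T$ yields $Q=T$, which is \eqref{eq:derivative}. Finally, $f$ is determined by \eqref{eq:derivative} and $f(1)=0$, so $\mathring{T}$ is unique.
\end{proof}

\section{Concluding remarks on zeros outside the circle}
\label{sec:conclusion}

Bergman and Rubin extended the upper bound in Theorem \ref{thm:equality} to zeros with $|a_k|>1$, provided that these have integer exponents \cite[Theorem 5]{br24}. They conjectured that rational exponents $s_k\geq1$ can be allowed throughout \cite[Conjecture 2]{br24}. Bernstein inequalities for such products, sharp up to an absolute constant, had been obtained by Erd\'elyi \cite{erdelyi91}. We are not aware of an earlier proof of the conjecture.

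\begin{theorem}
    \label{thm:inequality}
    Every $f$ of the form \eqref{eq:f} satisfies $\|f'\|_\T\leq\frac{\sigma}{2}\|f\|_\T$. Equality holds precisely when $|a_k|=1$ for all $k$.
\end{theorem}

For polynomials, Malik \cite{malik69} deduced the inequality from the bound $|f'|+|\sigma f-zf'|\leq\sigma\|f\|_\T$ on $\T$, see also \cite[Section 3]{qz19}. We obtain this bound for real exponents by again examining a boundary maximum.

\begin{proof}
    By Theorem \ref{thm:equality}, it suffices to prove strict inequality when some $|a_k|>1$. Let $h=\sigma f-zf'$, so that $h'=(\sigma-1)f'-zf''$, and let
    \[
        V(z)=|c|\prod_{k=1}^N|1-\overline{a}_kz|^{s_k-1}\,\Bigg|\sum_{k=1}^Ns_k\prod_{j\neq k}(1-\overline{a}_jz)\Bigg|.
    \]
    Since $s_k\geq1$, the function $V$ is continuous and $\log V$ is subharmonic. Thus $V$ and $U=|h|+V$ are subharmonic in $\D$ and continuous on $\overline{\D}$. The modulus $|f'|$ is single-valued in the whole plane, and the product rule gives
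    \begin{equation}
        V(re^{it})=r^{\sigma-1}|f'(e^{it}/r)|,\qquad r>0.
        \label{eq:reflection}
    \end{equation}
    In particular $U=|h|+|f'|$ on $\T$. With $u$ as in \eqref{eq:u}, at points of $\T$ where $f\neq0$ we have
    \[
        |h|^2-|f'|^2=\sigma|f|^2(\sigma-2\Re u)=\sigma|f|^2\sum_{k=1}^Ns_k\frac{|a_k|^2-1}{|z-a_k|^2}>0.
    \]
    Consequently,
    \begin{equation}
        2|f'|\leq U\ \text{ on }\T,\quad\text{with strict inequality where }f\neq0.
        \label{eq:half}
    \end{equation}

    Suppose first that $U$ is constant. Then $|h|=U-V$ is superharmonic. Near the origin $h\neq0$ and $\Delta|h|=|h'|^2/|h|$, so $h$ is constant. Comparing Taylor coefficients shows that $\sigma\in\N$ and $f(z)=c_0+c_1z^\sigma$. Here $|c_1|<|c_0|$ by \eqref{eq:half}, and therefore
    \[
        \|f'\|_\T=\sigma|c_1|<\frac{\sigma}{2}\big(|c_0|+|c_1|\big)=\frac{\sigma}{2}\|f\|_\T.
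    \]

    Now suppose that $U$ is not constant, and let $z_0\in\T$ be any point where it attains its maximum over $\overline{\D}$. We claim that
    \begin{equation}
        U(z_0)=\sigma|f(z_0)|.
        \label{eq:claim}
    \end{equation}
    As $h+zf'=\sigma f$, this is clear if $h(z_0)=0$ or $f'(z_0)=0$, so assume that both are non-zero. The exponents of those $a_k$ that equal $z_0$ then add up to $0$ or $1$. Hence $f$ is analytic, and $U$ is smooth, near $z_0$.

    The tangential derivative of $U$ at $z_0$ is zero, and its outward derivative is positive by Hopf's argument. Indeed, $U<U(z_0)$ on $|z|=1/2$, so for some $\delta>0$ the inequality $U(z)\leq U(z_0)+\delta\log|z|$ holds on the boundary of the annulus $1/2\leq|z|\leq1$, and hence throughout it. With $D=r\partial_r-i\partial_t$, the number $DU(z_0)$ is therefore real and positive. At $z_0$ we have $D\log|h|=zh'/h$, while \eqref{eq:reflection} gives
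    \[
        D\log V=\sigma-1-\overline{zf''/f'}=\overline{h'/f'}.
    \]
    Thus $DU(z_0)=A+\overline{B}$, where
    \[
        A=z_0h'(z_0)\frac{|h(z_0)|}{h(z_0)},\qquad B=z_0h'(z_0)\frac{|f'(z_0)|}{z_0f'(z_0)}.
    \]
    Since $|A|=|B|$, $\Im A=\Im B$ and $\Re A+\Re B>0$, we must have $A=B\neq0$. So $h(z_0)$ and $z_0f'(z_0)$ have the same argument, and \eqref{eq:claim} follows.

    By \eqref{eq:claim}, we have $U\leq\sigma\|f\|_\T$ on $\T$, with strict inequality at the zeros of $f$. Together with \eqref{eq:half}, this gives $2|f'|<\sigma\|f\|_\T$ at every point of $\T$.
\end{proof}

\end{document}
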